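# Doubly Lexical Ordering of Sparse Matrices: Beating the Paige–Tarjan Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rows and columns of any matrix can be permuted so that both appear in lexicographic order. Lubiw showed how to find such a *doubly lexical ordering* in O((n+m) log² n) time, where n is the number of rows plus columns and m is the number of nonzero entries [STOC 1985]. Paige and Tarjan lowered the bound to O(n + m log n) [SIAM J. Comput. 1987], which has remained the best bound for sparse matrices.

We give a Las Vegas algorithm that runs in O(n + m (log log n)⁴) expected time on every nonnegative integer matrix. It combines a recursion that moves only O(m) entries in total with a data structure that finds the entries to be moved while inspecting few of the others.

## 1 Introduction

Sorting the rows of a matrix changes its column vectors, and sorting the columns changes its row vectors. Nevertheless, both can always be sorted at once. An ordering of the rows and columns is *doubly lexical* if the rows, read from left to right, and the columns, read from top to bottom, are both lexicographically nonincreasing (see Figure 1).

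```
      c1 c2 c3 c4              c4 c2 c3 c1
  r1   0  1  0  1          r3   1  1  1  0
  r2   1  0  0  0          r1   1  1  0  0
  r3   0  1  1  1          r4   1  0  0  1
  r4   1  0  0  1          r2   0  0  0  1
```
*Figure 1. A matrix and a doubly lexical ordering of it.*

These orderings arose in the study of totally balanced matrices, where they allow covering problems to be solved greedily [8, 12]. Given a doubly lexical ordering of a 0-1 matrix, one can test in linear time whether the matrix is totally balanced [12]. This is the standard way to recognize strongly chordal graphs [6], chordal bipartite graphs and β-acyclic hypergraphs. Computing the ordering is the bottleneck of these algorithms and of later ones built on them [11, 17].

Let n be the number of rows plus columns, and let m be the number of nonzero entries. Lubiw's algorithm takes O((n+m) log² n) time [12]. In 1987, Paige and Tarjan obtained O(n + m log n) as the last of their three partition refinement algorithms [14]. For 0-1 matrices, Spinrad achieved time proportional to the number of rows times the number of columns [16], which is an improvement only for nearly dense matrices. To our knowledge, no o(m log n) bound has been published for general sparse matrices, even with 0-1 entries; see [17] for a discussion of the problem.

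We show that the logarithmic factor is not necessary at any density. **A doubly lexical ordering of any nonnegative integer matrix can be computed in O(n + m (log log n)⁴) expected time** (Theorem 12). The algorithm runs on a word RAM and its output is always correct. We do not reach linear time, and we leave open whether randomization is needed.

The proofs are collected in the appendix.

## 2 Preliminaries

### 2.1 Relation with Previous Work

Our problem is that of [12, 14], up to reversing both orders. We use several known ideas.

- Refining ordered partitions of the rows and columns, and breaking ties with a line that contains a largest entry, comes from [12, 14]. Processing the smaller of two halves is due to Hopcroft [9].
- Before each recursive call we collapse equal lines, and afterwards we induce the positions of the lines left out. This is in the spirit of recursive suffix sorting [5]. We detect equal lines by Zobrist hashing [18].
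- Finding special edges by testing paths appears in graph-constrained group testing [3], and finding cut edges by parity appears in graph sketching [1, 10]. Our decoder peels as in [13], using the unique-neighbor property of expander codes [15].
- Sending each vertex to a random sampled neighbor is a variant of star contraction [2].

The new ingredients are the linear bound of Lemma 5 and the data structure of Theorem 10.

### 2.2 Notation and First Definitions

We use a word RAM with words of Ω(log n) bits that can draw a uniform integer from a given range in constant time. The entries of the input matrix M are nonnegative integers that fit in a word, and M is given as the list of its nonzero entries. Logarithms are binary. Besides hash tables and balanced trees, we need two tools.

- A list of k words can be sorted deterministically in O(k log log k) time [7].
- A list of at most n items can be maintained in O(1) amortized time per insertion or deletion so that the items carry increasing O(log n)-bit keys, each computable in O(1) time [4].

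A *line* is a row or a column. Every statement below also holds with rows and columns exchanged.

A *piece* H is a set of nonzero entries of M, viewed as a matrix of the same shape with zeros elsewhere. A line x *occurs* in H if it contains an entry of H, and H[x] denotes its vector in H.

A *state* is an ordered partition of all rows into *classes*, together with an ordered partition of all columns into classes. A state *refines* another if it is obtained by replacing each class, in place, by an ordered partition of that class. To *promote* a set X of lines means to replace each class C by C∩X followed by C∖X, omitting empty sets. This takes O(|X|) time.

**Definition 1.** A state P′ *sorts H within P* if P′ refines P and any two lines x, y in the same class of P satisfy the following.

1. They are in the same class of P′ if and only if H[x] = H[y].
2. If the class of x precedes that of y in P′, then H[x] is lexicographically larger than H[y], with coordinates listed in the order of P′.

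By condition 1, each vector H[x] is constant on each class of coordinates of P′. So the comparison in condition 2 does not depend on the order inside classes, and later refinements preserve it.

Our goal is a state that sorts M within the state having one row class and one column class. Listing its lines class by class gives a doubly lexical ordering.

### 2.3 Our Approach

The algorithm repeatedly divides a piece into parts along its rows. A column that occurs in several parts must then be divided too. The largest portion of such a column can stay in place, while the other entries are moved. We will show that:

- if equal columns are collapsed, only O(m) entries are ever moved (Section 3);
- in a dynamic graph whose vertex set is gradually partitioned, the newly cut edges can be reported with polyloglogarithmic overhead (Section 4);
- finding the entries to be moved is an instance of this graph problem of size O(m) (Section 5).

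## 3 Sorting the Lines

### 3.1 Combining Pieces

Pieces whose rows are already separated can be sorted one after the other.

**Lemma 2.** Let H be the disjoint union of H₁ and H₂. Suppose that, in P, every row occurring in H₁ is in an earlier class than every row occurring in H₂. If P₁ sorts H₁ within P and P₂ sorts H₂ within P₁, then P₂ sorts H within P.

The following three rules will let us erase entries.

**Lemma 3.** Let H be a nonempty piece and P a state.

1. *(Single line.)* Suppose that only one row r occurs in H. Promote {r}. Then, for each nonzero value v of H in decreasing order, promote the set of columns where H[r] equals v. The resulting state sorts H within P.
2. *(Equal lines.)* Let y ≠ y′ be columns in the same class of P with H[y] = H[y′]. Erase the entries of y′, and let P′ sort the remaining piece within P. Then moving y′ into the class of y in P′ gives a state that sorts H within P.
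3. *(Pivot.)* Suppose that the rows occurring in H lie in one class of P, and so do the columns. Let z be a column containing the largest value μ of H. Let A be the set of rows where H[z] equals μ, and let F be the set of columns that equal μ on all of A. Obtain P⁺ from P by promoting A and F. Then every state that sorts H within P⁺ sorts H within P.

### 3.2 Recursive Step

The procedure Sort(H, Z, S) refines a global state. The list Z consists of lines of one kind and includes all lines of that kind occurring in H. The set S consists of lines of one kind, all occurring in H. Taking them to be rows, we require:

> **(I)** The columns occurring in H lie in one class. The rows that occur in H and are not in S lie in one class, which comes after the class of every row of S.

The first call has H = M and S = ∅, and Z lists the nonzero rows.

A call starts by sorting Z by largest entry in H, in decreasing order. It then performs *rounds* until H is empty. We describe a round that divides H along its rows.

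1. If S = ∅, this is a *pivot round*. Let z be the first line of Z that still occurs in H, say a column. Define A and F as in Lemma 3(3), promote them, and set S = A.
2. Let S₁, …, S_k be the nonempty intersections of S with the classes, in order. For j ≤ k, let H_j consist of the entries of H in the rows of S_j. Let H_{k+1} consist of the remaining entries. These are the *parts* of the round. A column is *shared* if it occurs in at least two parts. Let T_j be the set of columns that occur both in H_j and in an earlier part.
3. For j = 1, …, k:
   - (a) In a pivot round (where k = 1), erase the entries in A×F from H₁.
   - (b) If |S_j| = 1, apply Lemma 3(1) to H_j, unless it is empty, and erase H_j.
   - (c) If |S_j| > 1, group the shared columns occurring in H_j by their current class and their vector in H_j. Keep one representative of each group. Erase the entries of the other members from H_j, and remove these members from T_j. Call Sort(H_j, S_j, T_j). Then move each removed member into the class of its representative.
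4. Set H = H_{k+1} and S = T_{k+1}.

**Lemma 4.** Every call satisfies (I), terminates, and sorts its piece within the state in which it started.

### 3.3 Bounding the Overlap

Suppose that in step 2 a shared line has d_j entries in part H_j. Its *overlap* in this round is Σ_j d_j − max_j d_j. Up to a constant factor, this is the number of its entries that will be moved.

As long as a shared column stays tied with another column, it has a duplicate that can be erased. Once it is alone in its class, the single-line rule disposes of it. Only one part, the one in which the last tie is broken, escapes both rules. This gives the following bound.

**Lemma 5.** Over all rounds of all calls, the overlaps sum to at most 4m, and the sizes of the sets S in step 2 sum to at most 5m.

## 4 Reporting Cuts

For a vertex set X, let δ(X) be the set of edges with exactly one end in X. We call them *cut edges*.

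In the *splitting problem* we maintain a loopless multigraph, initially empty, whose vertices are partitioned into *cells*. The operations are:

- add an isolated vertex to a new or existing cell;
- insert or delete an edge;
- Split(X), where X is a subset of a cell: return δ(X) and make X a cell of its own.

Split is called only when no edge joins two different cells. The *size* of a sequence of operations is its length plus the sum of |X| + |δ(X)| over its splits.

Throughout this section, the sequence is fixed independently of our random choices, and we know an upper bound N ≥ 100 on its size. Put

ℓ = ⌈log N⌉,  s = 3ℓ,  D = 6400 s²ℓ²,  K = 808 sℓ.

### 4.1 Testing Trails

We first ignore the cells. We maintain a simple graph with at most N edges, and a query asks for δ(X) for an arbitrary set X.

A trail contains an odd number of cut edges exactly when one of its two ends is in X and the other is not. We will therefore cover the graph by long trails and inspect their ends. Two cut edges on one trail can hide each other, so we use four different covers.

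A *system* is a partition of the *labels* 1, …, D into sequences of length ℓ, called *words*. We choose four systems independently and uniformly at random.

**Lemma 6.** With probability at least 98/99, every nonempty set of at most s labels meets some word of some system in exactly one label.

On insertion, an edge receives a uniform direction and a uniform label, and it is *sampled* with probability 1/ℓ. All these choices are independent.

The *ports* In(v,a) and Out(v,a) are the sets of edges with label a that enter and leave v, respectively. For each system, we store each port in an array in an independent, uniformly random order.

If b immediately follows a in a word of a system, the pair (In(v,a), Out(v,b)) is a *junction* of that system. At a junction we *link* the two edges at position p, for every p > K that exists in both arrays. The links of one system partition the edges into directed trails. The edges of a trail have distinct labels, all from one word.

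A query X is answered as follows.

1. Scan the sampled edges incident with X. For each port π, let κ_π be the number of sampled cut edges in π. Only the nonzero counts are stored.
2. At each junction (π, π′), undo the links at positions up to K + t, where t = 200ℓ(κ_π + κ_π′).
3. While some trail, other than a single reported edge, has exactly one end in X, find a cut edge on it by binary search. Report this edge and undo its links in all four systems.
4. Restore the undone links.

Step 2 shortens the trails in the places where cut edges are frequent. Define the *weight* of X by w(X) = Σ_{v∈X} (deg(v) + ℓ⁷).

**Lemma 7.** Adding a vertex takes O(ℓ⁴) time, and an edge update takes O(log ℓ) amortized time. A query takes O((|δ(X)| + w(X)/ℓ) log ℓ) expected time and reports only cut edges.

**Lemma 8.** For any fixed sequence with at most N queries, with probability at least 9/10 every query reports all of δ(X).

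### 4.2 Sampling Vertices

The term ℓ⁷ is too large to be paid for every vertex. We will pay it only for a small sample.

Let G₀ be the simple graph underlying the multigraph, with vertex set V₀. Given a simple graph G_i on V_i, put each vertex into V_{i+1} independently with probability q_i = 2^(−2^i).

If u ∈ V_i has neighbors in V_{i+1}, its *parent* par(u) is a uniformly random one of them. Otherwise u is an *orphan*. An edge {u,v} of G_i has the *image* {par(u), par(v)} if both parents exist and are distinct. The distinct images form the simple graph G_{i+1}. We write δ_i for cuts in G_i.

**Lemma 9.** Fix the sequence of updates of G_i. We can maintain G_{i+1} so that the following hold.

1. An edge update of G_i takes O(1) expected time and causes at most 5 edge updates of G_{i+1} in expectation.
2. For any fixed time and any fixed X ⊆ V_i, the set δ_{i+1}(X∩V_{i+1}) has expected size at most 3|δ_i(X)|. Given this set, we can compute δ_i(X) in O(|δ_i(X)| + |X|/q_i) expected time.

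After O(log log ℓ) levels, a vertex survives with probability at most ℓ⁻⁷. We store the last graph in the structure of Section 4.1 and always query the lighter side of the cell being split.

**Theorem 10.** Any fixed sequence of size at most N for the splitting problem can be processed in O(N (log log N)⁴) expected time. With probability at least 9/10, all answers are correct.

## 5 Computing the Ordering

We now implement Sort. At any time, the entries not yet erased are divided into disjoint *pending* pieces, held by the active calls. For each pending piece and each line occurring in it we keep a *fragment*: a doubly linked list of the entries of that line in that piece, by nonincreasing value. Each entry points to its row fragment and its column fragment. The sets S and Z are stored as lists of fragments.

**The multigraph.** Its vertices are the fragments. For every two consecutive entries of a column fragment, an edge joins their row fragments. Symmetrically, consecutive entries of a row fragment give an edge between their column fragments.

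The row fragments of a pending piece will always lie in one cell, and so will its column fragments. Hence no edge joins two cells. Initially there are two cells.

**Detaching rows.** To separate a set X of rows from the rest of a pending piece, we call Split(X) and sort the answer by edge identifiers. The answer gives exactly the places where a column list passes between a row in X and a row outside X.

These places cut each affected list into runs that are alternately inside and outside X. Starting from these places, we enumerate inside and outside entries in lockstep until one kind is exhausted. We move the entries of that kind to a new fragment, sort them by value, and put the new fragment in the cell of the old one.

Step 2 of a round detaches S₁, …, S_k in turn.

**Recognizing equal lines.** Each pair (fragment, value) receives a random tag of c⌈log(m+2)⌉ bits on first use, where c is a large constant. The *fingerprint* of a column fragment is the XOR, over its entries, of the tag of the pair (row fragment, value). Row fragments are treated symmetrically. We keep the nonempty fragments in buckets by fingerprint.

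Barring collisions, two fragments share a bucket exactly when they are of the same kind, belong to the same piece, and have equal vectors. This gives the groups of step 3(c). It also gives F, which is the bucket of the fragment of z in H₁. Thus we promote F just after step 2, which makes no difference to that step.

The *ideal run* is the run in which every Split is answered correctly and no fingerprints collide. Fingerprints are only tested for equality, and ties are broken by identifiers. So the operations of the ideal run depend only on the input.

**Lemma 11.** In the ideal run, the operations on the multigraph form a sequence of size O(m). All other work takes O(n + m log log n) expected time.

**Theorem 12.** Given a nonnegative integer matrix with n lines and m nonzero entries, a Las Vegas algorithm computes a doubly lexical ordering in O(n + m (log log n)⁴) expected time.

The proof gives the slightly smaller exponent log₂ 10 < 3.33 in place of 4.

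## A Proofs from Section 3

**Proof of Lemma 2.** Consider a row class C of P. It cannot contain both a row occurring in H₁ and a row occurring in H₂. If none of its rows occurs in H₂, then P₁ sorts C correctly and P₂ does not split it further. If none occurs in H₁, then C is still a class of P₁, and P₂ sorts it correctly.

Now consider two columns in one class of P. They share a class of P₂ exactly when they agree on both H₁ and H₂. If they differ on H₁, their first difference in H is their first difference in H₁, because the rows of H₁ precede those of H₂. So P₁ orders them correctly. Otherwise they can differ only on H₂, and P₂ orders them correctly. ∎

**Proof of Lemma 3.**

1. The row r is placed before the zero rows of its class, and each column class is arranged by decreasing value in r.
2. The column y′ compares with every other column as y does. For the rows, restoring y′ in the class of y removes a zero coordinate and repeats the coordinate y. This changes neither equalities nor comparisons.
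3. We only have to check the pairs of lines separated by the two promotions. Let r ∈ A and r′ ∉ A. All columns before F are zero in H. On F, the row r equals μ everywhere, while r′ is at most μ everywhere and is smaller at z ∈ F. Hence H[r] is larger than H[r′]. Similarly, all rows before A are zero in H. A column of F equals μ on all of A, while any other column is at most μ on A and is smaller somewhere on A. ∎

**Proof of Lemma 4.** We first check that pivots are chosen correctly. At the start of every round of a call, the following holds.

> **(II)** Every line that occurs in H, and has lost an entry since the call began, belongs to S.

This is trivial for the first round. Suppose that it holds for a round dividing H along its rows. The rows occurring in H_{k+1} are outside S, so they lost nothing earlier, and they lose nothing now. The columns occurring in H lost nothing earlier either. Those that lose an entry now and still occur form T_{k+1}. So (II) is preserved.

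When S = ∅, every line of Z that still occurs therefore has all the entries it had when Z was sorted. The first such line contains a largest entry of H, as Lemma 3(3) requires.

Next we prove that, if (I) holds at the start of a round in state P, then the rest of the call terminates and sorts the current H within P. We use induction on 2|H| + [S ≠ ∅], where the bracket is 1 or 0.

This quantity is smaller in the next round, since |H_{k+1}| < |H|. It is also smaller in each recursive call. Indeed, a recursive call can receive all of H only in a non-pivot round with k = 1, and then T₁ = ∅.

Let P₀ be the state after step 1, and let P_j be the state after H_j has been handled. In P₀, the rows of each part lie in one class, which precedes the rows of all later parts. We show by induction on j that P_j sorts H₁ ∪ … ∪ H_j within P₀, where the parts are taken as defined in step 2.

The rows of H_j are zero in the earlier parts, so they still lie in one class of P_{j−1}. The columns occurring in H lie in one class of P. The state P₀ separates from them at most the set F, which consists of the columns with the largest possible vector in H₁. Hence, for j ≥ 2, the hypothesis on P_{j−1} gives:

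> **(III)** Two columns occurring in H share a class of P_{j−1} if and only if they agree on H₁, …, H_{j−1}. Those that occur in one of these parts precede those that do not.

Thus (I) holds for H_j and T_j, with rows and columns exchanged. It also holds for j = 1, because T₁ = ∅ and no column of F occurs in H₁ after step 3(a). Erasing duplicates in step 3(c) preserves (I).

We now apply Lemma 3(1) in case (b), and the outer induction with Lemma 3(2) in case (c). It follows that P_j sorts, within P_{j−1}, what remains of H_j after step 3(a).

In a pivot round, A and F are classes of P₀ and the piece A×F is constant, so P₀ sorts this piece within P₀. Lemma 2, applied to columns, shows that P₁ sorts all of H₁ within P₀. In every round, Lemma 2 then completes the step from j−1 to j.

The same argument applies to j = k+1, where the remaining rounds handle H_{k+1}. So the final state sorts H within P₀. Either P₀ = P, or Lemma 3(3) applies. ∎

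**Proof of Lemma 5.** Consider a round that divides along rows, and a shared column y occurring in the parts with indices j₁ < … < j_t. Let h be the largest i ≥ 2 for which some other column y′ occurs in part j_i and agrees with y on all earlier parts. If there is no such i, let h = 1.

Call the entries of y in the parts before j_h *early*, and those in the parts after j_h *late*. The overlap of y is at most the number of its early and late entries.

*Early entries.* Let i < h. The column y′ occurs in parts j₁ and j_h, so it is shared. It has the same vector as y in part j_i. It is also in the class of y when this part is reached. For j_i ≥ 2 this follows from (III). For j_i = 1 it follows from (I), since in a pivot round F contains both columns or neither.

Therefore either the entries of y in part j_i are erased in step 3(a) or 3(b), or y belongs to a group of size at least two in step 3(c). At least half of the entries of such a group are erased. Each entry is erased only once, so the total count of early entries over all rounds is at most 2m.

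*Late entries.* Let i > h, so y ∈ T_{j_i}. By (III) and the choice of h, no other column occurring in part j_i is in the class of y when this part is reached. In particular, y is not removed in step 3(c).

Either this part is erased in step 3(b), or {y} is one of the sets S_j in the next round that handles it. In the second case the entries of y in this part are erased in that round. So an entry that is late in some round takes part in at most one more round. The total count of late entries is therefore at most 2m.

This bounds the overlaps by 4m. A line occurring in t parts belongs to t−1 of the sets T_j, and its overlap is at least t−1. So the sets T_j have total size at most 4m, and each is used as S at most once. The remaining sets S are the sets A of pivot rounds, and each such round erases at least |A| entries. ∎

## B Proofs from Section 4

### B.1 Proofs from Section 4.1

**Proof of Lemma 6.** Fix a set of t labels, with 1 ≤ t ≤ s, and one system. Reveal the positions of these labels one at a time. If no word contains exactly one of them, then at least t/2 of them fall into a word that already holds an earlier one.

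Each label does so with conditional probability at most sℓ/(D−s) ≤ 2sℓ/D. So the system fails with probability at most 2^t (2sℓ/D)^{t/2}.

Taking the fourth power and summing over at most D^t sets gives (64s²ℓ²/D)^t = 100^{−t}. The sum over t is at most 1/99. ∎

**Proof of Lemma 7.** A vertex has 2D = O(ℓ⁴) ports. To insert an edge into an array, we append it and swap it with a uniformly random position, possibly its own. To delete an edge, we move the last edge into its place. Both operations preserve uniformity and change O(1) positions, hence O(1) links.

Each trail has at most ℓ edges and is stored in a balanced tree. Linking, unlinking, finding the ends and binary search each take O(log ℓ) time. Each vertex keeps a list of its sampled edges and a list of the trail ends located at it.

In a query, we first mark X. Step 1 takes O(w(X)/ℓ) expected time. Each edge lies in two ports, and each port lies in at most four junctions. Since the expectation of Σ_π κ_π is 2|δ(X)|/ℓ, step 2 undoes O(|δ(X)|) links in expectation.

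For step 3 we keep a work list. It starts with the trail ends located in X and receives the O(1) new ends created by each reported edge. So it remains to bound the number of trail ends at a vertex v before the query.

Fix a system, and let d = deg(v). An incident edge lies in a port of v that belongs to no junction with probability 1/ℓ. A junction (π, π′) has at most 2K + ||π| − |π′|| unlinked edges. The difference |π| − |π′| is a sum of d independent variables with mean 0 and variance 1/D, so its expected absolute value is at most √(d/D).

There are fewer than D junctions at v. The expected number of ends at v is therefore at most

d/ℓ + 2KD + √(dD) ≤ 2d/ℓ + 2KD + Dℓ = O(d/ℓ + ℓ⁶).

Summing over X and the four systems gives O(w(X)/ℓ). Step 4 costs no more than steps 2 and 3. ∎

**Proof of Lemma 8.** Fix systems with the property of Lemma 6. Fix one query, and the directions and labels of all edges. Let c_π be the number of cut edges in port π.

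*The sample is accurate.* If c_π > 8sℓ, the Chernoff bound gives

Pr[κ_π < c_π/(2ℓ)] ≤ exp(−c_π/(8ℓ)) ≤ e^{−s}.

At most 2N ports are nonempty. So, except with probability 2Ne^{−s}, every port satisfies c_π ≤ max(8sℓ, 2ℓκ_π). Fix a sample with this property. At each junction (π, π′), the number t of step 2 then satisfies

K + t − 8s ≥ 100 max(c_π, c_π′).  (1)

Only the orders of the arrays are still random. After step 2, the links at a junction form a uniformly random matching of a fixed size between its two ports. Different junctions are independent. If a junction has any link, each of its ports has at least K + t unlinked edges.

*Clusters are small.* Call two cut edges adjacent if, after step 2, they lie on a common trail in some system. A *cluster* is a connected component of this relation.

Fix a cut edge, and explore its cluster while revealing links only as needed. From each discovered cut edge we *walk* in both directions in each of the four systems. A walk stops at the next cut edge (a *hit*) or at the end of the trail. We omit a walk if its stretch has already been traversed from the other side, so every step reveals a new link or a new unlinked edge.

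We stop when s+1 cut edges have been discovered or the cluster is exhausted. There are at most 8s walks, and each reveals at most one unlinked edge.

Consider one step, from an edge f in port π of a junction whose other port is π′. If the junction has no links, the walk ends. Otherwise, let u and u′ be the numbers of edges of π and π′ whose status at this junction is unrevealed. Let g ≤ u′ be the number of unrevealed links. Conditioned on the past, these links form a uniformly random matching of size g. Hence

Pr[f is unlinked] = (u − g)/u ≥ (K + t − 8s)/u,

Pr[f is linked to a cut edge] ≤ (g/u)(c_π′/u′) ≤ c_π′/u.

By (1), at every step the walk is at least 100 times more likely to reach the end of its trail than to hit. Summing over steps, each walk hits with conditional probability at most 1/100.

A cluster with more than s edges requires s hits among at most 8s walks. This has probability at most

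C(8s, s)·100^{−s} ≤ (8e/100)^s ≤ 4^{−s}.

So, except with probability N·4^{−s}, every cluster has at most s edges.

*Small clusters are fully reported.* Suppose that, when step 3 ends, a cluster of size at most s has a nonempty set U of unreported edges. By Lemma 6, some word contains exactly one of the labels used by U. Take f ∈ U with this label, and consider its current trail in the system of that word.

This trail contains no reported edge. Since step 3 has ended, it contains an even number of cut edges, and so it contains a second edge of U. That edge has a different label from the same word, a contradiction.

Thus one query fails with probability at most 2Ne^{−s} + N·4^{−s} ≤ 3/N². The total failure probability is at most 1/99 + 3/N < 1/10. ∎

### B.2 Proofs from Section 4.2

**Proof of Lemma 9.** The edges of G_{i+1} are kept in a hash table, each with the list of its preimages. Each vertex of G_i stores its incident edges, its children, and the number of its neighbors in V_{i+1}. It also keeps a separate list of its incident edges that have an orphan end.

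When u gains a neighbor in V_{i+1} and then has a such neighbors, the new one becomes its parent with probability 1/a. When u loses the edge to its parent, it chooses a new parent uniformly or becomes an orphan. This keeps the parent uniform among the neighbors in V_{i+1}.

All neighbors of u enter V_{i+1} independently with the same probability. By symmetry, at any fixed time every neighbor v satisfies

Pr[par(u) = v] ≤ 1/deg(u).  (2)

*Part 1.* An update of {u,v} changes the parent of u only if v is that parent just after the insertion or just before the deletion. Let d be the degree of u at that moment. By (2), the change has probability at most 1/d. It takes O(d) time and causes at most 2d updates of G_{i+1}, where we remove old images before adding new ones.

The edge {u,v} itself causes at most one more update. Counting both ends, the expected number of updates is at most 1 + 2 + 2 = 5.

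*Part 2.* Call u *stray* if it has a parent and exactly one of u and par(u) is in X. By (2), this has probability at most c(u)/deg(u), where c(u) is the number of cut edges at u. So the expected total degree of the stray vertices is at most Σ_u c(u) = 2|δ_i(X)|.

A preimage of a cut edge of G_{i+1} is either a cut edge or incident with a stray vertex. So there are at most 3|δ_i(X)| such preimages in expectation, which proves the size bound.

Conversely, a cut edge of G_i with no orphan end and no stray end has an image, and this image is a cut edge. It therefore suffices to test the following candidates and discard repetitions.

- The preimages of the cut edges of G_{i+1}.
- The edges at stray vertices. We find these vertices by checking all vertices of X and all their children. Each checked vertex is in X or is stray.
- The edges that are incident with X and have an orphan end. Each of them is a cut edge or is incident with an orphan in X.

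A vertex of degree d is an orphan with probability (1−q_i)^d, and d(1−q_i)^d ≤ 1/q_i. The time bound follows. ∎

**Proof of Theorem 10.** A vertex belongs to V_i with probability p_i = 2^(1−2^i) = 2q_i. Let L be the least index with p_L ≤ ℓ⁻⁷. Then 2^L = O(log ℓ).

We maintain G₀ by hashing, G₁, …, G_L by Lemma 9, and the trail structure on G_L. Each graph has at most N edges. The updates of G_i depend only on the random choices of earlier levels, so Lemma 9 applies at each level. The expected total number of updates is O(5^L N). Creating the vertices of V_L takes O(N) expected time.

For each cell C we keep the list of C∩V_L and its weight in G_L. When Split(X) is called with X ⊆ C, no edge of any G_i joins two cells. This follows by induction on i, since a parent is a neighbor.

Therefore X∩V_L and (C∖X)∩V_L have the same cut in G_L. We query the one of smaller weight, descend to G₀ by Lemma 9(2), and list the parallel edges. The operations on the trail structure are independent of its own random choices. By Lemma 8, all answers are correct with probability at least 9/10. An incomplete answer does not increase the time of the descent.

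The expected cut size at level i is at most 3^i |δ(X)|. The expectation of |X∩V_i|/q_i is 2|X|. So all descents together take O(3^L N) expected time.

It remains to bound the total queried weight. Consider the potential Σ_C W_C log W_C, where W_C = w(C∩V_L) and 0 log 0 = 0. A split lowers it by at least the weight of the lighter side. Adding one unit of weight raises it by O(ℓ), because all weights are polynomial in N. Deletions do not raise it.

The expected weight ever added is O(5^L N + ℓ⁷p_L N) = O(5^L N). Hence the queried weights sum to O(ℓ·5^L N) in expectation. By Lemma 7, the total expected time is

O(5^L N log ℓ) = O(N (log ℓ)^{1+log 5}) = O(N (log log N)^{log 10}),

and log 10 < 4. ∎

## C Proofs from Section 5

**Proof of Lemma 11.** Suppose that, when X is detached, a column fragment has a entries inside X and b entries outside. It accounts for at most 2 min(a,b) returned edges. If both numbers are positive, every run is next to a returned place. So the lockstep enumeration, marking visited entries, takes O(min(a,b)) time and moves min(a,b) entries.

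In one round, a shared column with d_j entries in H_j therefore has

Σ_{j≤k} min(d_j, d_{j+1} + … + d_{k+1})

entries moved. Choose h with d_h largest. The terms with j ≠ h sum to at most the overlap. The term with j = h, if present, is also at most the overlap. By Lemma 5, at most 8m moves take place in total.

The initial multigraph has size O(m). Moving or erasing an entry affects only the edges defined by that entry and its neighbors in its two lists. So it causes O(1) graph operations and O(1) fingerprint updates. The arguments of Split have total size at most 5m, and the answers have total size at most 16m. The sequence thus has size O(m).

For the other work, note that the fragments of shared lines are exactly those divided or created in the round. We find the part of each one from the row of its first entry. This gives the shared lines of each part, and the sets T_j, in time proportional to their number.

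Each list Z other than the first is one of the sets S_j, and a pointer passes through it once. By (II), when S = ∅ each of its fragments is either empty or intact in H. So this pointer finds the pivot or shows that H is empty.

Promotions, and moves of lines between classes, are charged to erased entries. We sort S by class using the keys of [4]. All lists that we sort have total length O(m), so sorting takes O(m log log n) time by [7]. Creating the first state and listing the last take O(n) time. ∎

**Proof of Theorem 12.** Let N = O(m) be the bound of Lemma 11. The ideal run is determined by the input, so Theorem 10 applies to its sequence of operations. Consider three events.

- Some Split in this sequence is answered incorrectly. This has probability at most 1/10.
- Two different sets of pairs (fragment, value) arising in the ideal run have equal fingerprints. There are O(m) such sets, so this has probability at most 1/10 when c is large enough.
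- Executing the ideal run takes more than ten times the bound on its expected time, which is O(n + m (log log n)⁴). By Markov's inequality, this has probability at most 1/10.

If none of these events occurs, the actual run coincides step by step with the ideal run and ends within the time limit. By Lemma 4, its output is a doubly lexical ordering.

We abort any attempt that exceeds the time limit or performs an invalid operation. Otherwise we verify its output in O(n+m) time, by bucket sorting the entries according to the new order and comparing consecutive rows and consecutive columns.

We repeat with fresh random choices until an attempt passes. Each attempt passes with probability at least 7/10, so the expected number of attempts is constant, and the ordering returned is always correct. ∎
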